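\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\M}{{\cal M}}
\newcommand{\vol}{{\rm vol}}

\begin{document}
\title{Statistical physics of dyons with the exact measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The confining dyon ensemble of Diakonov and Petrov rests on a conjectured
measure that is not positive. We replace it by the true volume element of the
moduli space of self-dual $SU(N)$ fields and sum over all topological charges,
for any $N$, temperature and fugacity $\rho$. We find that (i)~in a twisted
periodic box the partition function is exactly that of an ideal gas, with free
energy density $-\rho$, (ii)~the center symmetry is unbroken, (iii)~in a harmonic
trap on twisted $R^2\times T^2$ the partition function is exactly a trace in the
quantum periodic Toda chain, (iv)~as the trap is opened, the dependence on the
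twist is that of electric strings with tensions
$\sigma_k=2\sqrt\rho\,\sin(\pi k/N)$. The free energy and the sine law thus
receive no corrections from the overlap of dyons. The other simplifications of
the model, a constant determinant over nonzero modes and a single duality,
are kept.
\end{abstract}

\tableofcontents

\section{Motivation}

A semiclassical theory of the vacuum needs a family of classical solutions and
a weight for them. In the dyon picture of confinement~\cite{DP,D} the solutions
are self-dual, and the weight is the determinant of a matrix $G$ built from
Coulomb potentials between dyons. The ensemble is then solvable. For dyons of
one duality the free energy density and the $k$-string tensions are
\begin{equation}
\frac{F}{V}=-\rho,\qquad \sigma_k=2\sqrt\rho\,\Big|\sin\frac{\pi k}{N}\Big|,
\label{DP}
\end{equation}
where $\rho=4\pi fT=16\pi^2\Lambda^4/g^4$ in the notation of Ref.~\cite{D}.

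For dyons of the same kind, however, $\det G$ is correct only at large
separations. Whether it gives the right thermodynamics is posed as an open
problem in Section~6 of Ref.~\cite{D}. Bruckmann {\it et al.}~\cite{B} later
found that at the physical density $G$ has negative eigenvalues for practically
every configuration, and concluded that results such as (\ref{DP}) cannot be
trusted. The true weight is positive, but no explicit formula for it is known.

Recently Hayashi and \"Unsal~\cite{HU} summed the true volumes on $R^4$. Their
vacuum energy agrees with the first of Eqs.~(\ref{DP}), at zero temperature.
They left open whether this sum can account for confinement. We address that
question here. With the true weight, at any temperature and density, we obtain
\begin{itemize}
\item the partition function in a finite twisted box, with its full $\theta$
dependence, Eq.~(\ref{Zbox});
\item a vanishing tension for interfaces between $Z_N$ vacua, which is
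't~Hooft's criterion for unbroken center symmetry, Eq.~(\ref{tHooft});
\item the partition function of any number of dyons in a harmonic trap of any
strength, Eqs.~(\ref{rods}) and (\ref{toda});
\item the sine law for strings of electric flux, Eq.~(\ref{main}).
\end{itemize}
The first two follow from published theorems of algebraic geometry. The last
two are our main result. We show that the trapped partition function depends
on the inverse temperature $\beta$ and a spatial period $L$ only through $L\beta$.
It can therefore be computed at $\beta/L\to0$, where the dyons are infinitely
dilute. This derivation is at the level of rigour usual in instanton calculus.
It uses two standard properties of self-dual fields, marked (A) and (B) below.

\section{Ensemble of dyons with the exact weight}

We take Hermitian gauge fields and choose the orientation so that the duality
equations read $\omega_\alpha\wedge F=0$, $\alpha=1,2,3$, where
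\begin{equation}
\omega_1=dx_1\wedge dx_2+dx_3\wedge dx_4,\qquad
\omega_2+i\omega_3=(dx_1+i\,dx_2)\wedge(dx_3+i\,dx_4).
\end{equation}
The topological density, $q\,d^4x=-\Tr F\wedge F/8\pi^2$, is then nonnegative.
Let $\M_n$ be the space of solutions of charge $n/N$ modulo gauge
transformations. Its dimension is $4n$, and we call $n$ the number of dyons.
Zero modes $b=\delta A$ in the background gauge define a hyper-K\"ahler metric,
with three K\"ahler forms:
\begin{equation}
\|b\|^2=\frac{1}{4\pi^2}\int d^4x\,\Tr b_\mu b_\mu,\qquad
\Omega_\alpha(b,b')=\frac{1}{4\pi^2}\int\omega_\alpha\wedge\Tr(b\wedge b').
\label{metric}
\end{equation}
The volume element is $d\vol=\Omega_\alpha^{2n}/(2n)!$ for any one $\alpha$.
The ensemble is
\begin{equation}
{\cal Z}=\sum_n\rho^n\int_{\M_n}d\vol .
\label{Z}
\end{equation}

Let us check that $\rho$ is the same parameter as in Eq.~(\ref{DP}). For an
isolated dyon of topological charge $\nu$, each of the four translational modes
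$F_{\mu\lambda}$ has squared norm $\nu$. Time translation rotates the $U(1)$
phase of the dyon, with period $\beta/\nu$. Integration over the phase leaves
\begin{equation}
d\vol=\nu\beta\,d^3x.
\label{one}
\end{equation}
The weight of the same dyon in Ref.~\cite{D} is $4\pi\nu f\,d^3x$, so
$\rho=4\pi fT$. Thus Eq.~(\ref{Z}) is the ensemble of Ref.~\cite{D} with the
conjecture about the metric removed. As in the derivation of Eqs.~(\ref{DP}),
the determinant over nonzero modes is absorbed in $\rho$ and the perturbative
potential is left out.

\section{Free energy in a periodic box: an ideal gas}

Take a torus $X$ with periods $L_1,L_2,L_3,\beta$, volume $V_4$, and 't~Hooft
twists~\cite{tH} $n_{12}=1$, $n_{34}=t$. To exclude reducible solutions we require
\begin{equation}
\frac{L_1L_2}{L_3\beta}=\frac{P_1}{P_2},\qquad
\gcd(P_1,P_2)=1,\qquad N\ \hbox{divides}\ P_1 .
\label{shape}
\end{equation}
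Such shapes are dense among rectangular boxes, at every temperature.

\subsection{Volume of the moduli space}

We regard $X$ as a product of two elliptic curves. Let $e_{\mu\nu}$ be the
integral generators of $H^2(X)$. A twisted $SU(N)$ field is a $U(N)$ field with
fixed determinant and $c_1=e_{12}+t\,e_{34}$. Its Chern character
$v=(N,c_1,{\rm ch}_2)$ gives
\begin{equation}
n=\tfrac12c_1^2-N\,{\rm ch}_2\equiv t\pmod N .
\end{equation}
The form $\omega_1$ is proportional to $H=P_1e_{12}+P_2e_{34}$. The degree
$c_1\cdot H=P_2+tP_1$ is coprime to $N$. Hence every semistable sheaf is
slope-stable, and a small generic change of $H$ does not alter the moduli space.

By Donaldson's theorem~\cite{Don}, $\M_n$ is the space of stable bundles with
this $v$ and fixed determinant. It is open in the space $\overline\M_n$ of stable
torsion-free sheaves, which is smooth and projective of complex dimension
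$2n$~\cite{Muk,Y}. Sheaves of colength $l$ in their double dual form a subset of
dimension $2(n-Nl)+(N+1)l<2n$~\cite{HL}, so the added points have measure zero.

The form $\Omega_2+i\Omega_3$ is Mukai's symplectic form and extends
holomorphically to $\overline\M_n$~\cite{Muk,HL}. For an even cohomology class
$w$ on $X$ with $\int vw=0$, let $\vartheta(w)$ be the degree-two part of
$-\int_X{\rm ch}({\cal E})\,w$, where ${\cal E}$ is the universal sheaf. The
component of the Chern--Weil form of ${\rm ch}_2({\cal E})$ along two zero modes
is $\pm\Tr(b\wedge b')/4\pi^2$, plus a term proportional to $F$ which
$\omega_2$ annihilates. Therefore $[\Omega_2]=\pm\vartheta(0,\omega_2,0)$, and
\begin{equation}
{\rm Vol}\,\M_n=\frac{1}{(2n)!}\int_{\overline\M_n}\vartheta(0,\omega_2,0)^{2n}.
\label{volcoh}
\end{equation}

We now use Theorem~1 of Marian and Oprea~\cite{MO}. Let $v$ and
$w=(w_0,w_2,w_4)$ be primitive Chern characters of sheaves of positive rank on
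a generically polarized abelian surface, with $\int vw=0$. Put
$d_w=\frac12w_2^2-w_0w_4$. Then the determinant line bundle $\Theta_w$, whose
first Chern class is $\vartheta(w)$, has Euler characteristic
\begin{equation}
\chi(\overline\M_n,\Theta_w)=\frac{(Nw_2+w_0c_1)^2}{2\,(n+d_w)}\binom{n+d_w}{n}.
\label{MO}
\end{equation}

The class in Eq.~(\ref{volcoh}) is not algebraic, so one more step is needed.
By Riemann--Roch the left side of Eq.~(\ref{MO}) is a polynomial in $w$. This
polynomial is independent of the moduli $\tau,\tau'$ of the two elliptic curves,
because the spaces $\overline\M_n$ form a smooth proper family over
them~\cite{Y}. Let
$$
x=x_{13}e_{13}+x_{14}e_{14}+x_{23}e_{23}+x_{24}e_{24}
$$
be the mixed part of $w_2$. An integral $w$ is algebraic when $x$ is orthogonal
to the holomorphic 2-form, that is when
$\tau'=(x_{14}\tau-x_{24})/(x_{13}\tau-x_{23})$. This has solutions with both
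moduli in the upper half-plane whenever $x_{13}x_{24}-x_{14}x_{23}>0$. Hence
Eq.~(\ref{MO}) holds at all primitive lattice points of an open cone in the
hyperplane $\int vw=0$, and is an identity of polynomials there. For $n\ge1$ its
part of degree $2n$ reads
$$
\frac{1}{(2n)!}\int\vartheta(w)^{2n}=\frac{(Nw_2+w_0c_1)^2}{2}\,\frac{d_w^{\,n-1}}{n!}.
$$
For $w=(0,\omega_2,0)$ we have $d_w=V_4$, and so
\begin{equation}
{\rm Vol}\,\M_n=N^2\,\frac{V_4^{\,n}}{n!}.
\label{ideal}
\end{equation}
The formula also holds at $n=0$, where it counts the $N^2$ flat connections.

\subsection{Free energy and center symmetry}

We give each dyon the phase $e^{i\theta/N}$ and sum Eq.~(\ref{ideal}) over
$n\equiv t$ mod $N$:
\begin{equation}
{\cal Z}_t(\theta)=N\sum_{l=0}^{N-1}e^{-2\pi ilt/N}
\exp\left(\rho V_4\,e^{i(\theta+2\pi l)/N}\right).
\label{Zbox}
\end{equation}
There are exactly $N$ branches, and the dominant one changes at $\theta=\pi$.
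At $\theta=0$ and large volume $F/V=-\rho$, for every temperature. This is the
minimum of the free energy found in Ref.~\cite{D}, including the coefficient.

If the center symmetry were broken, the twist $t$ would force an interface
across the $(x_1,x_2)$ plane, and ${\cal Z}_t/{\cal Z}_0$ would fall exponentially
with $L_1L_2$. Instead, at $\theta=0$,
\begin{equation}
\frac{{\cal Z}_t}{{\cal Z}_0}=1+{\cal O}\left(e^{-\rho V_4(1-\cos(2\pi/N))}\right).
\label{tHooft}
\end{equation}
The boundary conditions do not impose this outcome. At $t=0$ the Polyakov line
of every flat connection lies in the center of the group. It is the sum over
dyons that restores the symmetry.

\section{Dyons in a trap: only the area matters}

To find the string tensions we go to $R^2\times T^2$. The torus has periods $L$
and $\beta$ along $x_3$ and $x_4$, area $S=L\beta$, and a twist $t$ coprime to
$N$. We write ${\bf z}=(x_1,x_2)$. The flat connection on this torus is unique
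and irreducible, and all fluctuations about it are massive. Solutions of finite
action approach it exponentially at large $|{\bf z}|$, and $n$ can be any
nonnegative integer~\cite{GM,TU,HT}.

We regulate the plane by a trap of the kind used in Refs.~\cite{MNS,HU}:
\begin{equation}
{\cal Z}_t=\sum_{n=0}^\infty\rho^nZ_n,\qquad
Z_n=\int_{\M_n}e^{-\epsilon J}d\vol,\qquad
J=\frac12\int d^4x\,{\bf z}^2\,q(x).
\label{trap}
\end{equation}
The weight remains positive. A dyon at ${\bf z}$ has fugacity
$\rho\,e^{-\epsilon{\bf z}^2/2N}$, so the effective volume is
$V_{\rm eff}=2\pi NS/\epsilon$.

Let us vary the shape $\eta=\beta/L$ at fixed $S$. In the coordinates $x_3/L$ and
$x_4/\beta$ the form $\omega_1$ does not depend on $\eta$. Neither do
$\Omega_1$, the functional $J$, or the equation $\omega_1\wedge F=0$. Only the
other two duality equations change. We exploit this by a version of Moser's
argument~\cite{Mos}, in three steps.\\

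1. \underline{A closed form on the family.} Let $W$ be the union of the spaces
$\M_n(\eta)$ over an interval of $\eta$. The linearized duality equations and
the background gauge condition combine into an operator ${\cal D}$ with
${\cal DD}^\dagger=-D^2\otimes1$. The adjoint Laplacian $-D^2$ is strictly
positive here, so $W$ is a smooth manifold of dimension $4n+1$, fibered over
$\eta$. Every tangent vector $b$ of $W$ obeys $\omega_1\wedge Db=0$, even if it
changes $\eta$. Integration by parts then gives $\Omega_1(D\chi,b)=0$ for any
gauge parameter $\chi$. So $\Omega_1$ is well defined on $W$. It is closed,
being induced by a constant form on the space of fields.\\

2. \underline{A flow that conserves the volume and $J$.} Let
$X_\phi=x_1\partial_2-x_2\partial_1$ generate rotations of the plane, and let
$\iota$ denote contraction with it. Rotations act on $W$ by the tangent vector
$\iota F$. We have $\iota\omega_1=-d({\bf z}^2/2)$, and contracting
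$\omega_1\wedge F=0$ gives $\iota\omega_1\wedge F=-\omega_1\wedge\iota F$. Since
$\delta\,\Tr F\wedge F=2\,d\,\Tr(b\wedge F)$,
\begin{equation}
\delta J=-\frac{1}{4\pi^2}\int\iota\omega_1\wedge\Tr(b\wedge F)
=\frac{1}{4\pi^2}\int\omega_1\wedge\Tr(\iota F\wedge b)=\Omega_1(\iota F,b).
\label{moment}
\end{equation}
The form $\Omega_1$ is nondegenerate on each $\M_n(\eta)$, and $W$ has one more
dimension. There is therefore a unique vector field $Y$ in the kernel of
$\Omega_1$ that advances $\ln\eta$ at unit speed. Its flow conserves $\Omega_1$,
because $\Omega_1$ is closed, and so conserves the volume. By Eq.~(\ref{moment})
it also conserves $J$.\\

3. \underline{No volume is lost.} Consider the region $J\le E$. The charge at
$|{\bf z}|>r$ is at most $2E/r^2$, so none escapes to infinity. By Uhlenbeck's
compactness theorem~\cite{DK}, a trajectory can then end only through an
instanton shrinking to a point. We use the following property.
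\begin{itemize}
\item[(A)] Near a point-like instanton the moduli space is a cone, with the
instanton size $\varrho$ as radial coordinate and volume element proportional to
$\varrho^{4N-5}d\varrho$~\cite{Ber}. Configurations with several point-like
instantons have higher codimension.
\end{itemize}
The speed of the flow is bounded there. Indeed, $Y$ is $\Omega_1$-orthogonal to
the zero modes. These form a complex subspace, so in the background gauge $Y$ is
orthogonal to them in the metric as well. It solves ${\cal D}Y=s$, where $s$ is
the $\ln\eta$ derivative of the duality equations and is linear in $F$. Hence
\begin{equation}
\|Y\|^2=\langle s,(-D^2)^{-1}s\rangle\le{\rm const}\cdot\frac{n}{m_0^2},
\end{equation}
where $m_0^2$ is the bottom of the spectrum of $-D^2$.

Suppose $m_0\to0$ along a sequence with $J\le E$ and $\ln\eta$ bounded. The
normalized lowest modes cannot concentrate at points, by the Sobolev inequality.
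They cannot move to large $|{\bf z}|$, where there is a gap. They would therefore
converge to a covariantly constant adjoint field, which irreducibility forbids.
So $\|Y\|$ is bounded, and the volume carried across the surface of fixed
$\varrho$ is ${\cal O}(\varrho^{4N-5})$. It vanishes as $\varrho\to0$.\\

We conclude that for every $E$ the volume of the region $J\le E$ is independent
of $\eta$. The same is true of its Laplace transform: {\em $Z_n$ depends on $L$
and $\beta$ only through $S$.}

\section{Dyons as a gas of rods}

We now evaluate the volume of the region $J\le E$ in the limit $\eta\to0$, at
fixed $n$, $S$ and $E$. The length $R=\sqrt S$ stays fixed, and
$\beta/R=R/L=\sqrt\eta$. The flat connection has the confining holonomy along
$x_4$, so all $N$ kinds of dyons have $\nu=1/N$. The second property we use is
the usual description of self-dual fields on a small circle~\cite{KvB,LWY,HT}.
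\begin{itemize}
\item[(B)] For $\beta\ll L$ a solution consists of $n$ fundamental dyons with
cores of size ${\cal O}(\beta)$. If their separations exceed $R\gg\beta$, the field
outside the cores is static and Abelian up to exponentially small terms, and
the measure is the product of the factors (\ref{one}) up to a relative error
${\cal O}(\beta/R)$. A pair closer than $R$ contributes a volume
${\cal O}(\beta R^3)$ in its relative coordinates.
\end{itemize}
Since $q\ge0$, the condition $J\le E$ keeps the transverse positions ${\bf z}_i$
bounded. Each dyon then has a spatial volume of order $EL$ available. Close pairs
make up a fraction ${\cal O}(R^3/EL)$ of the configurations and drop out in the limit.

Outside the cores let $\varphi={\rm diag}(\varphi_1,\ldots,\varphi_N)$ be the
deviation of $A_4$ from its asymptotic value. A dyon of kind $m$ is a source
$2\pi\delta^3({\bf x}-{\bf x}_i)$ for $-\nabla^2\varphi_m$ and the opposite source
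for $\varphi_{m+1}$; the overall sign is immaterial. The twist means that
$\varphi_m(x_3+L)=\varphi_{m+t}(x_3)$. Define $a$ by
\begin{equation}
at\equiv1\pmod N,\qquad 0<a<N.
\end{equation}
All components then unfold into one scalar $\Phi$ on a circle of length $NL$,
with $\varphi_m(x_3)=\Phi(x_3+maL)$. A dyon of any kind becomes a positive charge
at a point $Lu_i$ of this circle and a negative one at $L(u_i+a)$. The sum over
kinds and the integral over $x_3$ combine into an integral over $0\le u_i<N$,
and the measure becomes
\begin{equation}
\frac{1}{n!}\prod_{i=1}^n\frac SN\,d^2z_i\,du_i .
\label{flat}
\end{equation}

The Coulomb field has disappeared from the measure, but it survives in $J$.
Surround each dyon by a ball of radius $R/3$. The ball contributes
${\bf z}_i^2/2N$ to $J$, up to terms vanishing with $\beta$. Outside the balls
self-duality gives
$$
q=\frac{1}{4\pi^2}\Tr(\nabla\varphi)^2=\frac{1}{8\pi^2}\nabla^2\,\Tr\varphi^2 .
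$$
We integrate by parts twice, using $\nabla^2({\bf z}^2/2)=2$. The surface terms
are ${\cal O}(\beta)$ at fixed $R$. So is the error made by extending the
remaining integral into the balls. Thus
\begin{equation}
J=\sum_i\frac{{\bf z}_i^2}{2N}+\frac{\beta}{4\pi^2}\int d^2z\int_0^{NL}dx_3\,\Phi^2+o(1).
\end{equation}
The integral grows like $L$, which compensates the factor $\beta$. With
$P=2\pi j/NL$, Parseval's formula gives
$$
\int\Phi^2=\frac{1}{NL}\sum_{j\ne0}\int d^2k\,
\frac{|1-e^{-iPaL}|^2}{({\bf k}^2+P^2)^2}\,
\Big|\sum_ie^{-i{\bf k}\cdot{\bf z}_i-iPLu_i}\Big|^2 .
$$
After rescaling ${\bf k}$ by $1/L$, dominated convergence allows us to drop
${\bf k}\cdot{\bf z}_i$. The ${\bf k}$ integral is then $\pi/P^2$.

Attach to each dyon a rod $[u_i,u_i+a]$ on the circle of length $N$. Let $h(u)$
be the number of rods covering $u$, and $\bar h=na/N$ its mean. The remaining sum
over $j$ is Parseval's formula for $\pi L\int(h-\bar h)^2du$, so that
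\begin{equation}
J\ \to\ \sum_i\frac{{\bf z}_i^2}{2N}+\frac{S}{4\pi}\int_0^Ndu\,\big(h(u)-\bar h\big)^2 .
\label{Jlim}
\end{equation}
By the previous section, Eqs.~(\ref{flat}) and (\ref{Jlim}) give the
distribution of $J$ for every shape of the torus. Integrating over the
${\bf z}_i$ we obtain
\begin{equation}
Z_n=\frac{1}{n!}\left(\frac{2\pi S}{\epsilon}\right)^n\int_0^Ndu_1\ldots du_n\,
\exp\left[-\frac{\epsilon S}{4\pi}\int_0^Ndu\,\big(h(u)-\bar h\big)^2\right].
\label{rods}
\end{equation}
This holds for all $n,\epsilon,L,\beta$. It includes low temperatures, where the
dyons overlap and cannot be told apart.

The case $n=1$ is already informative. The solution is the center
vortex~\cite{GM}, its four moduli are translations, and
$\int(h-\bar h)^2du=a(N-a)/N$. The mean square radius of its action density
about its center is therefore
\begin{equation}
\langle{\bf z}^2\rangle=\frac{a(N-a)}{2\pi}\,L\beta
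\end{equation}
for any ratio $\beta/L$. This prediction can be tested on lattice solutions.

\section{The ensemble as a quantum Toda chain}

Put $\zeta=2\pi\rho S/\epsilon$ and $\kappa=\epsilon S/4\pi$. The rods form a
one-dimensional Coulomb gas, which can be rewritten as quantum mechanics in the
manner of Edwards and Lenard~\cite{EL}. For $0\le u\le1$ define
$$
p_m(u)=h(u+ma)-\bar h,\qquad m=1,\ldots,N.
$$
Each rod covers exactly $a$ of the $N$ points $u+ma$, so $\sum_mp_m=0$. The
differences of the $p_m$ are integers. Hence $p(u)$ is a path in the weight
lattice of $SU(N)$, and the exponent in Eq.~(\ref{rods}) is
$-\kappa\int_0^1du\sum_mp_m^2$.

At a dyon of kind $m$, the component $p_m$ rises by one and $p_{m+1}$ falls by
one. The path closes up to a cyclic shift, $p_m(1)=p_{m+t}(0)$. Conversely, a
path with this property is determined by its jumps, since no nonzero weight is
invariant under the shift by $t$. The sum of $\rho^nZ_n$ is therefore, term by
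term, the Dyson series of
\begin{equation}
{\cal Z}_t=\Tr\left(C^{\,t}e^{-\hat H}\right),\qquad
\hat H=\kappa\sum_{m=1}^Np_m^2-\zeta\sum_{m=1}^Ne^{i(w_m-w_{m+1})}.
\label{toda}
\end{equation}
Here the trace runs over the weight lattice, $w_m$ is conjugate to $p_m$, and $C$
is the cyclic shift, which represents the center symmetry. The potential is the
Toda function ${\cal F}(iw)$ of Ref.~\cite{D}. There it came from $\det G$; here
it has come from the true measure.

\section{Electric strings and the sine law}

We now open the trap, $\epsilon\to0$, at fixed $\rho$, $L$ and $\beta$. Note that
$\zeta N=\rho V_{\rm eff}$, and that $2\kappa\zeta=\rho S^2$ does not depend on
$\epsilon$. By Eq.~(\ref{rods}), $e^{-\zeta N}{\cal Z}_t$ is the average of
$\exp[-\kappa\int(h-\bar h)^2du]$ over a Poisson distribution of points $u_i$
with density $\zeta$. In Fourier modes,
\begin{equation}
\kappa\int_0^N(h-\bar h)^2du=\sum_{j\ge1}c_j|\xi_j|^2,\qquad
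\xi_j=\frac{1}{\sqrt{\zeta N}}\sum_ie^{-2\pi iju_i/N},
\end{equation}
where
\begin{equation}
c_j=2\kappa\zeta\,\frac{4\sin^2(\pi ja/N)}{(2\pi j/N)^2}
=\left(\frac{\sigma_{ja}S}{2\pi j/N}\right)^2 .
\end{equation}
So far $\sigma_k$ is only an abbreviation for the expression in Eq.~(\ref{DP}).

For every $\zeta$ we have $\langle|\xi_j|^2\rangle=1$. Dropping the modes with
$j>K$ therefore changes the average by at most $\sum_{j>K}c_j$, which tends to
zero uniformly in $\epsilon$. As $\zeta\to\infty$, the central limit theorem turns
$\xi_1,\ldots,\xi_K$ into independent complex Gaussian variables of unit
variance. Hence
$$
\lim_{\epsilon\to0}e^{-\rho V_{\rm eff}}{\cal Z}_t=\prod_{j\ge1}(1+c_j)^{-1}
=\prod_{j\ne0}(1+c_j)^{-1/2}.
$$
Multiples of $N$ have $c_j=0$. We group the other $j$ by their residue $l$
modulo $N$, and apply the identity
$$
\prod_{m=-\infty}^{\infty}\left(1+\frac{y^2}{(\gamma+2\pi m)^2}\right)
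=\frac{e^{y}\,|1-e^{i\gamma-y}|^2}{|1-e^{i\gamma}|^2}
$$
with $\gamma=2\pi l/N$ and $y=\sigma_{la}S$. The residues $l$ and $N-l$ give
complex conjugate factors, and $\prod_{l=1}^{N-1}|1-e^{2\pi il/N}|=N$. Setting
$l\equiv kt$ we arrive at
\begin{equation}
\lim_{\epsilon\to0}e^{-\rho V_{\rm eff}}{\cal Z}_t
=N\prod_{k=1}^{N-1}\frac{e^{-\sigma_kL\beta/2}}{1-e^{2\pi ikt/N}\,e^{-\sigma_kL\beta}},
\qquad\sigma_k=2\sqrt\rho\,\sin\frac{\pi k}{N}.
\label{main}
\end{equation}
The bulk term again gives $F/V=-\rho$, by a route independent of Section~3.

The twist weights a state carrying electric flux $e$ along $x_3$ by
$e^{2\pi iet/N}$~\cite{tH}. The numerator of Eq.~(\ref{main}) does not depend on
the twist. The denominator is the partition function of $N-1$ kinds of strings
wound around the spatial circle, of which the $k^{\rm th}$ carries flux $k$ and
energy $\sigma_kL$. Since $\sigma_{k+k'}\le\sigma_k+\sigma_{k'}$, the lowest
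energy at total flux $e$ is $\sigma_eL$. It rises linearly with the length, with
the tension (\ref{DP}).

We add three remarks on the meaning of this result.
\begin{itemize}
\item If $x_3$ is taken as time, the same exponents are the screening masses
$\sigma_k/T$. They coincide with the masses that govern the correlation of
Polyakov lines in Ref.~\cite{D}.
\item We have computed only twists coprime to $N$. For prime $N$ these determine
all differences between the partition functions of the flux sectors, because the
untwisted term cancels in a difference. For general $N$ we read the flux from
the phases in Eq.~(\ref{main}).
\item The tension is defined here by the exponents in Eq.~(\ref{main}). No such
terms appear in the homogeneous box, Eq.~(\ref{Zbox}). This matches the model of
Ref.~\cite{D}, where boson and ghost loops cancel in a homogeneous system, and
it is the reason a trap is needed.
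\end{itemize}

\section{Two checks with overlapping dyons}

\subsection{Dyons of different kinds}

Take $n=N$ and $\epsilon\to\infty$ at fixed $L$ and $\beta$. The trap squeezes the
solution into a small BPST instanton at ${\bf z}=0$, so that the dyons merge
completely. The position of the instanton contributes $2\pi S/\epsilon$. Its size
and orientation contribute the known one-instanton integral~\cite{MNS,HU}, which
in our normalization is
$$
(2\pi)^{2N-2}\,\frac{\epsilon}{2\pi}\int\frac{dy}{(y^2+\epsilon^2/4)^N}
=\binom{2N-2}{N-1}\left(\frac{2\pi}{\epsilon}\right)^{2N-2}.
$$
In Eq.~(\ref{rods}) the same limit forces $h$ to be constant. This happens when
$u_i=i+\delta_i$ with all $\delta_i$ equal, and their common value runs over an
interval of unit length. Nearby, $\int(h-\bar h)^2du=\sum_i|\delta_i-\delta_{i+a}|$.
The $N$ differences sum to zero and are otherwise free, so
\begin{equation}
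Z_N\simeq\left(\frac{2\pi S}{\epsilon}\right)^N\int\frac{dy}{2\pi}
\left(\frac{2\kappa}{\kappa^2+y^2}\right)^N
=S\binom{2N-2}{N-1}\left(\frac{2\pi}{\epsilon}\right)^{2N-1}.
\end{equation}
The two calculations agree for all $N$ and $t$. This tests the normalization of
both the measure and the rod interaction, in the very region where a loss of
volume in Section~4 would show.

\subsection{Dyons of the same kind}

One may still wonder how a weight with negative regions could give the right
answer. For two identical dyons this can be seen directly. Their exact relative
metric is that of Atiyah and Hitchin~\cite{AH},
$$
ds^2=a_0^2\,dr^2+\sum_{i=1}^3a_i^2\,\varsigma_i^2,\qquad
\frac{2a_2a_3}{a_0}\frac{da_1}{dr}=(a_2-a_3)^2-a_1^2\quad\hbox{and cyclic},
$$
where $\varsigma_i$ are the invariant forms on $SO(3)$ and $a_0=-a_2/r$. The
space begins at $r=\pi$, where $a_1=0$. At large $r$, up to exponentially small
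terms, $a_1=a_2=r\sqrt{1-2/r}$ and $a_3=-2/\sqrt{1-2/r}$. The three differential
equations imply
$$
\frac{d}{dr}\big[a_1a_2a_3(a_1+a_2+a_3)\big]=-6\,a_0a_1a_2a_3 .
$$
The exact volume within a large radius $r_0$ is therefore proportional to
\begin{equation}
\int_\pi^{r_0}a_0a_1a_2a_3\,dr=\frac23r_0^3-2r_0^2
=\int_0^{r_0}2r^2\left(1-\frac2r\right)dr,
\end{equation}
again up to exponentially small terms. The factor $1-2/r$ on the right is
$\det G$ in these units. Its integral reproduces the exact volume only if the
region $r<2$, where it is negative, is included. Removing that region, as
suggested in Ref.~\cite{B}, adds a spurious constant $8/3$.

\section{Relation to other work}

Later dyon ensembles, such as those of Refs.~\cite{LSZ}, include antidyons and
further interactions but keep the approximate metric. The center vortex gas on
twisted $R^2\times T^2$~\cite{TU}, and its description by dyons~\cite{HT}, are
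controlled when the torus is small and the gas is dilute. We have taken that
description over in Section~5. The new ingredient is the independence of the
shape, which carries the dilute calculation to any density. Multi-instanton
moduli on the twisted four-torus are studied in Ref.~\cite{Pop}.

The closest work is that of Hayashi and \"Unsal~\cite{HU}. They consider the sum
(\ref{Z}) on $R^4$, with a trap in all four directions, and show that it is the
exact path integral of self-dual ${\cal N}=1$ Yang--Mills theory with a chiral
gluino mass. Our formulas therefore apply to that theory with no approximation
for the determinant, if the gluinos are periodic. Their parameter $u$ is given by
$u^{1/N}=\pi^2\rho$. They extract the energy density by assuming locality, and its
full $\theta$ dependence by assuming that no other saddle point takes over.
Equation~(\ref{Zbox}) gives the same answer in a box without either assumption.
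Equations~(\ref{tHooft}), (\ref{rods}), (\ref{toda}) and (\ref{main}) have no
counterpart there, and we do not know of them elsewhere.

The algebraic geometry behind Eq.~(\ref{ideal}) is due to Mukai, Yoshioka, and
Marian and Oprea~\cite{Muk,Y,MO}; we have only translated it into a volume.
The periodic Toda chain is known to govern ${\cal N}=2$ gauge theory with an
equivariant parameter in one plane~\cite{NS}. The sine law was found by Douglas
and Shenker~\cite{DS} in softly broken ${\cal N}=2$ theory, and it enters the
formula of Mari\~no and Moore~\cite{MM} for $SU(N)$ Donaldson invariants. Volumes
of moduli spaces are invariants of this type, so those results make
Eq.~(\ref{main}) natural. The last two rest on the Seiberg--Witten solution,
whereas our derivation uses only the classical fields.

\section{What is settled and what is not?}

Three approximations are listed at the end of Ref.~\cite{D}: the treatment of the
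nonzero modes, the neglect of interactions between dyons and antidyons, and the
conjectured measure. For the equilibrium free energy and the tensions of
electric flux we have removed the third, and found that it makes no difference.
In particular the ratio $\sigma_1^2/|F/V|=4\sin^2(\pi/N)$, which enters the estimate
of $T_c/\sqrt\sigma$ in Ref.~\cite{D}, is a property of the true moduli space.

The first two approximations remain, so this is not a proof of confinement in
Yang--Mills theory. Within the ensemble, we have not computed the free energy at
a holonomy constrained away from equilibrium. Nor have we computed Wilson loops
or Polyakov line correlators, which the flow of Section~4 does not conserve.
To make Eq.~(\ref{rods}) a mathematical theorem one would need uniform estimates
for properties (A) and (B).

The most useful next step would be to restore the determinant over nonzero
modes. It breaks the independence of the shape, and it contains the perturbative
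potential that drives deconfinement.

\end{document}
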